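# A short proof of Yeganefar's theorem on $L^2$ harmonic forms in pinched negative curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yeganefar computed the $L^2$ harmonic forms of finite-volume manifolds with sufficiently pinched negative curvature. We prove his theorem in full from Stokes' formula and the Cauchy–Schwarz inequality. One argument covers all degrees, including the middle degree, where the original proof uses an index theorem. In that degree it also covers the borderline pinching.

## 1. Introduction

Throughout, $(M,g)$ is a complete, connected, noncompact Riemannian manifold of dimension $n\ge 2$ and finite volume, with sectional curvature
$$-b^2\le K\le -a^2,\qquad 0<a\le b.$$
It need not be orientable. Let $\mathcal H^k$ be the space of closed and coclosed $L^2$ forms of degree $k$. These forms are smooth, and $\mathcal H^k$ is isomorphic to the reduced $L^2$-cohomology. We write $H^k(M)$ and $H^k_c(M)$ for ordinary and compactly supported de Rham cohomology.

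**Theorem A** (Yeganefar [Y1]). *If $na-(n-2)b>0$, there are isomorphisms of finite-dimensional vector spaces*
$$
\mathcal H^k\simeq
\begin{cases}
H^k(M), & k<(n-1)/2,\\
\operatorname{Im}\big(H^k_c(M)\to H^k(M)\big), & k=n/2,\\
H^k_c(M), & k>(n+1)/2.
\end{cases}
$$
*If moreover $a=b$ and $n$ is odd, then $\mathcal H^k\simeq \operatorname{Im}\big(H^k_c(M)\to H^k(M)\big)$ for $k=(n\pm1)/2$.*

The pinching enters through the numbers
$$\varepsilon_j=(n-1-j)\,a-j\,b,$$
which decrease as $j$ increases. The hypothesis of Theorem A says that $\varepsilon_{n/2-1}>0$.

### Previous work

The constant curvature case is due to Zucker [Z] and Mazzeo–Phillips [MP]. Lott [L] proved that $\mathcal H^k$ is finite-dimensional for any pinching, and asked for a topological interpretation.

The proof of Theorem A in [Y1] has three parts.

- Away from the middle degrees, it uses estimates on the essential spectrum [DX, BB], an exact sequence in $L^2$-cohomology, a computation of weighted $L^2$-cohomology, and Ohsawa's approximation method. This treats the degrees $k$ and $n-k$ when $\varepsilon_k>0$.
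- In degree $n/2$, it doubles the cusps and applies the index theorem of Ballmann and Brüning [BB].
- In degrees $(n\pm1)/2$, it uses Hitchin's theorem on Killing fields [Hit] and an explicit computation on hyperbolic cusps.

Yeganefar [Y2] later gave a shorter argument, valid in $L^p$, using Pansu's homotopy operator [P] and an exact sequence. For $p=2$ it requires $\varepsilon_{k+1}>0$ in place of $\varepsilon_k>0$. It therefore misses every degree with $|k-n/2|\le 3/2$, even in constant curvature. I know of no proof of the whole of Theorem A other than that of [Y1].

### What is new

Let $P$ be the orthogonal projection onto $L^2$ harmonic forms. It annihilates differentials of compactly supported forms, so there are natural maps
$$H^k_c(M)\xrightarrow{\ P_k\ }\mathcal H^k\xrightarrow{\ I_k\ }H^k(M),\qquad P_k[\alpha]=P\alpha,\quad I_kh=[h].$$
We prove the following statement, which contains Theorem A.

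**Theorem B.** *Let $0\le k\le n$.*

1. *If $\varepsilon_{k-1}\ge0$, then $I_k$ is injective and $P_{n-k}$ is surjective.*
2. *If $\varepsilon_k>0$, then $I_k$ and $P_{n-k}$ are isomorphisms.*

The main contribution is the proof. Its only analytic step is to show that an exact $L^2$ harmonic form vanishes. The middle degrees then follow by linear algebra. We use no spectral theory, weighted spaces, boundary value problems, exact sequences or index theory, and no result of [Y1] or [Y2]. Finite-dimensionality comes out of the proof.

Because equality is allowed in part 1, we also obtain the middle-degree statement of Theorem A when $na=(n-2)b$.

The ingredients have precedents. Inequality (4) below is an integrated form of the eigenvalue count in [DX, BB], and estimates of this kind are used in [P, Y2]. Showing that a harmonic form vanishes by finding a slowly growing primitive is an idea of Gromov [G], extended in [CX, JZ, Hit, C]. The factorization of $H^k_c(M)\to H^k(M)$ through $\mathcal H^k$ goes back to de Rham [dR] and Anderson [A].

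## 2. Standard facts

We use three classical facts, all of which are also used in [Y1].

**Cusps** (Eberlein [E], Heintze–Im Hof [HI]; see the summary in [L, §3]). There are a closed manifold $\Sigma^{n-1}$, possibly disconnected, and a $C^1$ diffeomorphism $\Phi$ from $(-1,\infty)\times\Sigma$ onto the complement of a compact subset of $M$, such that $\Phi^*g=dr^2+g_r$ and
$$e^{-2b(t-s)}g_s\le g_t\le e^{-2a(t-s)}g_s\qquad(s\le t).\tag{1}$$
Here $r$ is a Busemann coordinate on each cusp, and (1) is the comparison estimate for stable Jacobi fields.

In general $\Phi$ is not smooth. However, smooth diffeomorphisms are dense among $C^1$ diffeomorphisms in the strong $C^1$ topology [Hir, Ch. 2, Thm. 2.7]. So there is a smooth diffeomorphism $\Psi$ with the same domain and image as $\Phi$, such that
$$\operatorname{dist}(\Psi,\Phi)<\tfrac12,\qquad \tfrac12(dr^2+g_r)\le\Psi^*g\le2(dr^2+g_r).$$
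We use the coordinates given by $\Psi$, and keep the metrics $g_r$. Then
$$M=M_0\cup\big([0,\infty)\times\Sigma\big),$$
where $M_0$ is a compact smooth domain with boundary $\{0\}\times\Sigma$. In particular, $H^k(M)$ and $H^k_c(M)$ are finite-dimensional. Put $M_t=M_0\cup([0,t]\times\Sigma)$.

On the ends, we write a smooth form on $M$ as
$$\omega=\omega_r+dr\wedge\omega^\perp_r,$$
where $\omega_r$ and $\omega_r^\perp$ are forms on $\Sigma$ depending on $r$. Let $\|\cdot\|_t$ be the $L^2$ norm on $(\Sigma,g_t)$. Then
$$\omega\in L^2(M)\iff\int_0^\infty\big(\|\omega_t\|_t^2+\|\omega_t^\perp\|_t^2\big)\,dt<\infty.\tag{2}$$

**Poincaré duality** [BT, §5]. If $M$ is oriented, then $([\alpha],[\psi])\mapsto\int_M\alpha\wedge\psi$ is a perfect pairing between $H^k(M)$ and $H^{n-k}_c(M)$.

**Harmonic projection** [dR, Thm. 24]. If $\alpha$ is a smooth closed $L^2$ form of degree $k$, then
$$[P\alpha]=[\alpha]\quad\text{in }H^k(M).\tag{3}$$
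Indeed, subtracting from $\alpha$ its projection onto $\overline{dC_c^\infty}$ leaves a closed and coclosed form, so $\alpha-P\alpha\in\overline{dC_c^\infty}$. Hence $\alpha-P\alpha$ pairs to zero with every closed compactly supported form. It is exact by Poincaré duality, applied on the orientation cover if necessary.

In particular, $I_kP_k$ is the natural map $H^k_c(M)\to H^k(M)$.

## 3. Proof of Theorem B

We may assume that $M$ is oriented. Otherwise, pass to the orientation double cover. The spaces $H_c^k(M)$, $\mathcal H^k$ and $H^k(M)$ are the invariant parts, under the deck involution, of the corresponding spaces of the cover. The maps $I_k$ and $P_k$ commute with this involution. Injectivity passes to invariant parts, and so does surjectivity, by averaging.

### Step 1. Comparing slices

*For every $j$-form $\sigma$ on $\Sigma$ and all $0\le s\le t$,*
$$\|\sigma\|_t^2\le e^{-\varepsilon_j(t-s)}\|\sigma\|_s^2.\tag{4}$$

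At a point of $\Sigma$, choose a $g_s$-orthonormal coframe $e^1,\dots,e^{n-1}$ in which $g_t=\sum\lambda_i^2(e^i)^2$ with $\lambda_i>0$. By (1), $e^{-b(t-s)}\le\lambda_i\le e^{-a(t-s)}$. Writing $\sigma=\sum_{|J|=j}\sigma_Je^J$, we have
$$
|\sigma|^2_{g_t}\,dv_{g_t}
=\sum_J\sigma_J^2\,\frac{\prod_{i\notin J}\lambda_i}{\prod_{i\in J}\lambda_i}\,dv_{g_s}
\le e^{-\varepsilon_j(t-s)}\,|\sigma|_{g_s}^2\,dv_{g_s},
$$
since each numerator has $n-1-j$ factors and each denominator has $j$. Integrating over $\Sigma$ gives (4).

### Step 2. If $\varepsilon_{k-1}\ge0$, then $I_k$ is injective

This is clear for $k=0$. Let $k\ge1$, and suppose that $h\in\mathcal H^k$ equals $d\beta$ for a smooth form $\beta$. Nothing is assumed about the growth of $\beta$.

The $dr$-component of $h=d\beta$ reads $h^\perp_s=\partial_s\beta_s-d_\Sigma\beta^\perp_s$. Hence $\beta_t$ differs by an exact form on $\Sigma$ from
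$$\gamma_t=\beta_0+\int_0^th^\perp_s\,ds.$$
These forms have degree $k-1$, and $\varepsilon_{k-1}\ge0$. So (4), the Cauchy–Schwarz inequality and (2) give a constant $C>0$ such that
$$\|\gamma_t\|_t\le\|\beta_0\|_0+\int_0^t\|h_s^\perp\|_s\,ds\le C\sqrt t\qquad(t\ge1).$$

The form $\eta=*h$ is closed and lies in $L^2$. In particular, $\eta_t$ is closed on $\Sigma$. Stokes' formula, first on $M_t$ and then on $\Sigma$, gives
$$
\int_{M_t}|h|^2\,dv_g=\int_{M_t}d(\beta\wedge\eta)=\int_\Sigma\beta_t\wedge\eta_t=\int_\Sigma\gamma_t\wedge\eta_t\le C\sqrt t\,\|\eta_t\|_t .
$$
If $h\neq0$, the left side is bounded below by a positive constant for large $t$. Then $\|\eta_t\|_t^2\ge c/t$ for some $c>0$ and all large $t$. By (2), this contradicts $\eta\in L^2$. Hence $h=0$.

### Step 3. If $\varepsilon_k>0$, then $I_k$ is bijective

Since $\varepsilon_{k-1}>\varepsilon_k$, Step 2 gives injectivity.

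Choose a smooth function $f:[0,\infty)\to[0,1]$ with $f(r)=r$ near $0$ and $f(r)=1$ for $r\ge1$. Define $\rho:M\to M$ to be the identity on $M_0$ and $\rho(r,x)=(f(r),x)$ on the ends. This map is smooth and homotopic to the identity.

Let $\alpha$ be any smooth closed $k$-form. The form $\rho^*\alpha$ is cohomologous to $\alpha$, and for $r\ge1$ it is the pullback of the fixed form $\alpha_1$ on $\Sigma$. By (4),
$$\int_1^\infty\|\alpha_1\|_t^2\,dt\le\frac{\|\alpha_1\|_1^2}{\varepsilon_k}<\infty.$$
Thus $\rho^*\alpha\in L^2$, and (3) gives $I_k(P\rho^*\alpha)=[\alpha]$.

### Step 4. Duality

Assume $\varepsilon_{k-1}\ge0$. By Step 2, $\mathcal H^k$ is finite-dimensional. The pairing $(h,h')\mapsto\langle *h,h'\rangle_{L^2}$ identifies $\mathcal H^{n-k}=*\mathcal H^k$ with the dual of $\mathcal H^k$. Poincaré duality identifies $H_c^{n-k}(M)$ with the dual of $H^k(M)$.

For $h\in\mathcal H^k$ and a closed compactly supported $(n-k)$-form $\psi$,
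$$\int_Mh\wedge\psi=\langle *h,\psi\rangle_{L^2}=\langle *h,P\psi\rangle_{L^2}.$$
This says that $P_{n-k}$ is the transpose of $I_k$. So $P_{n-k}$ is surjective because $I_k$ is injective, and it is bijective whenever $I_k$ is. This proves Theorem B. ∎

## 4. Proof of Theorem A

An integer $k<(n-1)/2$ satisfies $k\le n/2-1$, so $\varepsilon_k\ge\varepsilon_{n/2-1}>0$. Theorem B(2) gives
$$\mathcal H^k\simeq H^k(M),\qquad\mathcal H^{n-k}\simeq H^{n-k}_c(M).$$
This covers all degrees below $(n-1)/2$ or above $(n+1)/2$.

Next suppose that
$$\varepsilon_{k-1}\ge0\quad\text{and}\quad\varepsilon_{n-k-1}\ge0.\tag{5}$$
By Theorem B(1), applied to $k$ and to $n-k$, the map $I_k$ is injective and $P_k$ is surjective. Therefore
$$\mathcal H^k\simeq\operatorname{Im}I_k=\operatorname{Im}(I_kP_k)=\operatorname{Im}\big(H^k_c(M)\to H^k(M)\big).$$
Condition (5) holds in both remaining cases.

- If $k=n/2$, both numbers in (5) equal $\tfrac12\big(na-(n-2)b\big)$.
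- If $a=b$ and $k=(n\pm1)/2$, the two numbers are $0$ and $2a$.

All these spaces are finite-dimensional, because $H^*(M)$ and $H^*_c(M)$ are. ∎

## 5. The borderline case

Since (5) allows equality, we have also proved the following.

**Corollary.** *If $n$ is even and $na\ge(n-2)b$, then*
$$\mathcal H^{n/2}\simeq\operatorname{Im}\big(H_c^{n/2}(M)\to H^{n/2}(M)\big).$$
*In particular, this holds for every complete finite-volume $4$-manifold with $-4\le K\le-1$.*

This is consistent with the sharpness examples of [Y1, §5.2]. At equality, those examples violate the conclusion of Theorem A in degrees $n/2\pm1$. The last sentence of that section also excludes equality in the middle degree of its four-dimensional example, but the dimension formula given there shows that the middle-degree isomorphism does hold at equality.

**Remark.** The curvature was used only through (1). So Theorem B holds for every complete manifold whose ends are as in Section 2. In that class, the condition $\varepsilon_{k-1}\ge0$ is optimal, as the doubly warped products of [BB, Y1] show.

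To see this, let $1\le k\le n$ and give $\mathbb R\times\mathbb T^{n-1}$ a metric $dr^2+\sum f_i(r)^2dx_i^2$. For $|r|\ge1$, take $f_i=e^{-a|r|}$ if $i\le n-k$, and $f_i=e^{-b|r|}$ otherwise. The form
$$h=*(dx_1\wedge\dots\wedge dx_{n-k})=w(r)\,dr\wedge dx_{n-k+1}\wedge\dots\wedge dx_{n-1}$$
is nonzero, coclosed and exact. For $|r|\ge1$ we have $|h|^2dv=e^{\varepsilon_{k-1}|r|}\,dr\,dx$. Hence $h$ lies in the kernel of $I_k$ as soon as $\varepsilon_{k-1}<0$.
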